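\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ftr}{F_{\mathrm{tr}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Real-Part Estimate for Krivine Schemes and the Bound $K_G<1.77976$}
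\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the real Grothendieck constant satisfies $K_G<1.77976$, lowering the bound $1.779893$ of Heilman, Jones and Malavolta.
The new ingredient is a dimension-free estimate for the derivatives of the kernel of a threshold rounding scheme, governed by the real part of its correlation polynomial.
We apply it to a truncated version of their scheme.
Several of their certified inequalities are used as input, and every further step can be checked with a calculator.
We do not improve the lower bound $1.773$.
\end{abstract}

\section{Introduction}

Given a real matrix $A$, write
\[
\OPT(A)=\max_{x_i,y_j\in\{-1,1\}}\sum_{i,j}A_{ij}x_iy_j,\qquad
\SDP(A)=\max_{\norm{u_i}=\norm{v_j}=1}\sum_{i,j}A_{ij}\ip{u_i,v_j},
\]
where $u_i,v_j$ lie in a real Hilbert space.
Grothendieck \cite{Gro} showed that $\SDP(A)\le K\OPT(A)$ for a universal constant $K$. The least such constant is $K_G$.

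Krivine \cite{Kri} proved $K_G\le\pi/(2\ln(1+\sqrt2))=1.7822\ldots$, and Braverman, Makarychev, Makarychev and Naor \cite{BMMN} proved that the inequality is strict.
Explicit improvements were found by Heilman \cite{Hei} and Li et al.\ \cite{Li}, followed by the bounds $1.7819$ of Saha et al.\ \cite{Saha} and $1.7813$ of Peng \cite{Peng1}.
Heilman, Jones and Malavolta \cite{HJM} then proved $1.773\le K_G<1.779893$.
We lower the right end of this interval.

\begin{theorem}\label{thm:main}
$K_G<1.77976$.
\end{theorem}

This is also below the uncertified upper estimate $1.7798167$ from the numerical search in \cite[Appendix~A]{HJM}.

A rounding scheme with kernel $H(t)=\sum_mc_mt^m$ proves $K_G^{-1}\ge c_1-\sum_{m\ge2}|c_m|$.
The scheme of \cite{HJM} is a mixture of $32$ components, and its coefficients are certified through degree $681$.
Bounding the remaining coefficients, and truncating the domain of integration, costs about $4.8\cdot10^{-5}$ there.
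We reduce this cost to $5.6\cdot10^{-6}$.

All but one of the components threshold a pair of Gaussians whose correlation is a polynomial $P(t)$.
Typically $|P|$ reaches $1$ on the unit circle, so estimates in terms of $|P|$ give only slow decay of the coefficients.
Theorem~\ref{thm:strip} shows that $|\Re P|<1$ suffices for fast decay, with a closed-form bound valid on the whole circle.
We also round with the truncated function itself, so that the truncation error affects only the high degrees.

The method builds on several earlier ideas.
Holomorphy of Gaussian correlation functions on the strip $|\Re z|<1$ is from \cite{BMMN}.
Bounding a coefficient tail by the norm of a derivative on the circle is from \cite{Saha}, and is also used in \cite{Peng1,HJM}.
The Fourier formula \eqref{eq:fourier} serves in \cite{HJM} to compute the low-degree coefficients, and we apply it to the high-degree ones.
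A later preprint of Peng \cite{Peng2} also uses a Fourier representation to certify a rounding scheme. Our numerical comparisons are with \cite{HJM} only.

Section~\ref{sec:tails} contains the general estimates, Section~\ref{sec:certificate} proves Theorem~\ref{thm:main}, and Appendix~\ref{app:numbers} records the arithmetic.

\subsection{Can the third decimal be reached?}

The statement one would like next is $1.779\le K_G<1.780$, which the experiments of \cite{HJM} suggest.
We fall short of it, because it requires a better lower bound.
Our argument is also close to its limit on the upper side: even if every tail vanished, the certified low-degree inequality would give only $1.77974\ldots$.
Further progress needs new low-degree information or new rounding functions.

\section{Tail bounds for rounding kernels}\label{sec:tails}

We state the results first and prove them in Section~\ref{sec:proofs}.

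\subsection{Kernels of bounded rounding functions}

Let $\psi_a$ be the orthonormal Hermite polynomials, $\psi_\alpha$ their products, and $\Pi_b$ the projection onto Hermite degree $b$ in $L_2(\gamma_n)$.
An odd real polynomial $P(t)=\sum_mp_mt^m$ is \emph{admissible} if $\sum_m|p_m|\le1$.
Let $W\sim\gamma_1$ and $X\sim\gamma_n$ be independent.
For an odd measurable $G:\R\times\R^n\to[-1,1]$, put
\[
C_G[a,b]=\sum_{|\alpha|=b}\bigl(\E\, G(W,X)\psi_a(W)\psi_\alpha(X)\bigr)^2,\qquad
H_{G,P}(t)=\sum_{a,b\ge0}C_G[a,b]\,P(t)^a(-t)^b .
\]
The numbers $C_G[a,b]$ sum to at most $1$ and vanish when $a+b$ is even.
For $G(w,x)=\sign(w)$ we get $H_{G,P}=\frac2\pi\arcsin P$.
If $P$ is admissible of degree $k$, then
\begin{equation}\label{eq:mass}
\sum_m\bigl|[t^m]P(t)^a(-t)^b\bigr|\le1,\qquad\text{and only }a+b\le m\le ka+b\text{ contribute.}
\end{equation}

Call an odd series $H(t)=\sum_m c_mt^m$ with $\sum_m|c_m|<\infty$ a \emph{rounding kernel} if, for all finite families of unit vectors $u_i,v_j$, there are random $x_i,y_j\in[-1,1]$ with $\E x_iy_j=H(\ip{u_i,v_j})$.
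Convex combinations of rounding kernels are rounding kernels.
The next lemma is standard; compare \cite[Lemma~2.1]{HJM}.

\begin{lemma}\label{lem:rounding}
If $P$ is admissible, then $H_{G,P}$ is a rounding kernel.
Every rounding kernel satisfies $K_G^{-1}\ge c_1-\sum_{m\ge2}|c_m|$.
\end{lemma}

\subsection{The real-part estimate}

Fix a positive odd integer $N$ and write $\tau(H)=\sum_{m>N}|[t^m]H|$.
Given nonnegative $d_1,\dots,d_4$, define
\begin{align*}
N_0&=1,\qquad N_1=d_1y,\qquad N_2=d_2y+d_1^2y^2,\qquad N_3=d_3y+3d_1d_2y^2+d_1^3y^3,\\
N_4&=d_4y+(4d_1d_3+3d_2^2)y^2+6d_1^2d_2y^3+d_1^4y^4 .
\end{align*}

\begin{theorem}\label{thm:strip}
Let $S:\R^n\to\R$ be bounded, measurable and odd, and let $G(w,x)=\sign(w+S(x))$.
Set $M_0=1$. For $1\le j\le4$, let $M_j$ be a polynomial of degree at most $j$, with nonnegative coefficients and no constant term, such that
\begin{equation}\label{eq:moments}
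\sum_{b\ge0}b^j\norm{\Pi_be^{\ii\xi S}}_2^2\le M_j(\xi^2)\qquad(\xi>0).
\end{equation}
Let $P$ be admissible, with $|\Re P|<1$ on the unit circle and $\sum_mm^h|p_m|\le d_h$ for $1\le h\le4$.
Define $\beta_1,\dots,\beta_4$, $B$ and $\kappa(t)$ by
\begin{gather*}
\sum_{k=1}^4\beta_ky^k=\sum_{j=0}^4\binom4jM_j(y)N_{4-j}(y),\\
B(\kappa)=\frac{2\sqrt\kappa}{\pi}\bigl(\beta_1+\beta_2\kappa+3\beta_3\kappa^2+15\beta_4\kappa^3\bigr),\qquad
\kappa(t)=\frac1{1-(\Re P(t))^2}.
\end{gather*}
Then
\begin{equation}\label{eq:strip}
\tau(H_{G,P})\le\frac1{\sqrt{14N^7}}\left(\frac1{2\pi}\int_0^{2\pi}B\bigl(\kappa(e^{\ii\theta})\bigr)^2\,d\theta\right)^{1/2}.
\end{equation}
\end{theorem}

For the polynomials we need, the real part is easy to bound.

\begin{lemma}\label{lem:real}
Let $P$ be admissible, let $\rho=\max_{|t|=1}|\Re P(t)|$, and let $a,b>0$.
\begin{enumerate}[label=(\roman*)]
\item If $P=(1-b)t-bt^3$ with $b\le\frac1{10}$, then $\rho=1-2b$, and $|\Re P|\le1/\sqrt2$ on half of the circle.
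\item If $P=at-bt^3$, then $\rho^2\le\max\{(a-b)^2,\ (a+3b)^3/(27b)\}$.
\item If $p_3=-a$ and $p_5=b$, then $\rho\le1-\frac92\left(\frac{25}a+\frac9b\right)^{-1}$.
\item If $P=at-bt^{13}$, then $\rho\le1-\left(\frac{338}{9a}+\frac1{2b}\right)^{-1}$.
\end{enumerate}
\end{lemma}

We use two more tail bounds. The first compares rounding functions. The second needs no assumption on $\Re P$.

\begin{lemma}\label{lem:change}
Let $P$ be admissible of degree at most $k$. Let $\Pi$ project onto the closed span of the functions $\psi_a(w)\psi_\alpha(x)$ with $ka+|\alpha|>N$. Then
\[
\tau(H_{G,P}-H_{G',P})\le\norm{G-G'}_2\bigl(\norm{\Pi G}_2+\norm{\Pi G'}_2\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:arcsin}
Let $P$ be admissible and $d_1=\sum_mm|p_m|$. For every integer $J\ge2$,
\[
\tau\Bigl(\frac2\pi\arcsin P\Bigr)\le\frac2\pi\left(\frac{2d_1}{N+1}\sqrt{\frac J\pi}+\frac1{\sqrt{\pi(J-1)}}\right).
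\]
\end{lemma}

\subsection{Proofs of the tail bounds}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Following Krivine, map $u_i$ to $\bigoplus_m\sqrt{|p_m|}\,u_i^{\otimes m}$ and $v_j$ to $\bigoplus_m\sign(p_m)\sqrt{|p_m|}\,v_j^{\otimes m}$.
Pad the two families to unit length in two new orthogonal directions.
This gives unit vectors with $\ip{u_i',v_j'}=P(\ip{u_i,v_j})$.
Take a standard Gaussian vector $g$ and an independent standard Gaussian matrix $Z$ with $n$ rows, and set
\[
x_i=G(\ip{g,u_i'},Zu_i),\qquad y_j=G(\ip{g,v_j'},-Zv_j).
\]
Expanding in Hermite polynomials gives $\E x_iy_j=H_{G,P}(\ip{u_i,v_j})$.

For the second claim, take vectors attaining $\SDP(A)$.
By bilinearity, values in $[-1,1]$ cannot beat $\OPT(A)$. Hence
\[
\OPT(A)\ge\sum_mc_m\sum_{i,j}A_{ij}\ip{u_i^{\otimes m},v_j^{\otimes m}}\ge\Bigl(c_1-\sum_{m\ge2}|c_m|\Bigr)\SDP(A).\qedhere
\]
\end{proof}

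\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Write $H=H_{G,P}=\sum_mc_mt^m$ and $\D=t\,d/dt$.

\smallskip\noindent\textbf{1. An integral formula.}
Let $g_a(v)=\E[\sign(W+v)\psi_a(W)]$.
We have $g_0(v)=\frac2\pi\int_0^\infty e^{-\xi^2/2}\xi^{-1}\sin(\xi v)\,d\xi$, since both sides vanish at $0$ and have derivative $\sqrt{2/\pi}\,e^{-v^2/2}$.
Gaussian integration by parts gives $g_a=g_0^{(a)}/\sqrt{a!}$, so
\begin{equation}\label{eq:fourier}
g_a(v)=\frac2{\pi\sqrt{a!}}\int_0^\infty e^{-\xi^2/2}\xi^{a-1}\Im(\ii^ae^{\ii\xi v})\,d\xi .
\end{equation}
Put $U_\xi=\cos(\xi S)+\sin(\xi S)$. The first summand is even and the second is odd, so
\[
\omega_b(\xi):=\norm{\Pi_bU_\xi}_2^2=\norm{\Pi_be^{\ii\xi S}}_2^2,\qquad\sum_b\omega_b(\xi)=1 .
\]
Since $C_G[a,b]=\norm{\Pi_bg_a(S)}_2^2$, formula \eqref{eq:fourier} gives, for $a+b$ odd,
\[
C_G[a,b]=\frac4{\pi^2a!}\int_0^\infty\!\!\int_0^\infty e^{-(\xi^2+\eta^2)/2}(\xi\eta)^{a-1}\ip{\Pi_bU_\xi,\Pi_bU_\eta}\,d\xi\,d\eta .
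\]
Let $h_b=\sinh$ for even $b$ and $h_b=\cosh$ for odd $b$. Summing over $a$, we get for $|t|<1$
\begin{equation}\label{eq:integral}
H(t)=\frac4{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{e^{-(\xi^2+\eta^2)/2}}{\xi\eta}\sum_bh_b\bigl(\xi\eta P(t)\bigr)(-t)^b\ip{\Pi_bU_\xi,\Pi_bU_\eta}\,d\xi\,d\eta .
\end{equation}
To justify this, let $|t|\le s<1$, so that $|P(t)|\le s$.
By Cauchy--Schwarz, the sum of $|\ip{\Pi_bU_\xi,\Pi_bU_\eta}|$ is at most $1$ over even $b$, and at most $\xi\eta\norm S_\infty^2$ over odd $b$.
The absolute values of all terms in the integrand therefore sum to at most
$(1+\norm S_\infty^2)e^{-(\xi^2+\eta^2)/2+s\xi\eta}$, which is integrable.
Each term is holomorphic in $t$, so this bound also permits termwise differentiation.

\smallskip\noindent\textbf{2. The fourth derivative.}
Fix $|t|<1$ and let $\varrho=\Re P(t)$.
Every derivative of $h_b$, including $h_b$ itself, has modulus at most $\cosh(\Re z)$ at $z$.
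Also $|\D^hP(t)|\le d_h$ and $|\D^j(-t)^b|\le b^j$.
For $v>0$, the chain rule and Leibniz's rule give
\[
\bigl|\D^4\bigl[h_b(vP(t))(-t)^b\bigr]\bigr|\le\cosh(\varrho v)L_b(v),\qquad
L_b(v):=\sum_{j=0}^4\binom4jb^jN_{4-j}(v).
\]
The polynomial $L_b$ has nonnegative coefficients. Applying the AM--GM inequality to each monomial,
\[
\frac{L_b(\xi\eta)}{\xi\eta}\sqrt{\omega_b(\xi)\omega_b(\eta)}
\le\frac12\left(\frac{L_b(\xi^2)}{\xi^2}\omega_b(\xi)+\frac{L_b(\eta^2)}{\eta^2}\omega_b(\eta)\right).
\]
By \eqref{eq:moments}, $\sum_bL_b(\xi^2)\omega_b(\xi)\le\sum_k\beta_k\xi^{2k}$.
Insert these bounds in \eqref{eq:integral} and use the symmetry between $\xi$ and $\eta$.
Since $\int_0^\infty e^{-\eta^2/2}\cosh(\varrho\xi\eta)\,d\eta=\sqrt{\pi/2}\,e^{\varrho^2\xi^2/2}$, we obtain
\[
|\D^4H(t)|\le\frac4{\pi^2}\sqrt{\frac\pi2}\sum_{k=1}^4\beta_k\int_0^\infty\xi^{2k-2}e^{-\xi^2/(2\kappa(t))}\,d\xi
=\frac2\pi\sum_{k=1}^4(2k-3)!!\,\beta_k\,\kappa(t)^{k-1/2}=B(\kappa(t)).
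\]

\smallskip\noindent\textbf{3. The tail.}
The function $\kappa$ is finite and continuous on the closed unit disc.
Apply Parseval's identity on $|t|=s$ and let $s\uparrow1$. This gives
\[
\sum_mm^8c_m^2\le\frac1{2\pi}\int_0^{2\pi}B\bigl(\kappa(e^{\ii\theta})\bigr)^2\,d\theta .
\]
Only odd $m$ occur, and $\sum_{m>N,\ m\text{ odd}}m^{-8}\le\frac12\int_N^\infty x^{-8}\,dx=(14N^7)^{-1}$.
Cauchy--Schwarz now yields \eqref{eq:strip}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Let $t=e^{\ii\theta}$ and $c=\cos\theta$. Then $\Re(at-bt^3)=(a+3b)c-4bc^3$ is odd in $c$.
In case (i) it increases on $[0,1]$, and takes the values $1/\sqrt2$ and $1-2b$ at $c=1/\sqrt2$ and $c=1$.
In case (ii) it is concave on $[0,1]$ with endpoint values $0$ and $a-b$, and its maximum over $c\ge0$ is $\sqrt{(a+3b)^3/(27b)}$.

For (iii) and (iv), it suffices by oddness to bound $\Re P$ from above. We use
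\[
1-\cos x\ge\frac{9x^2}{2\pi^2}\quad(0\le x\le\pi/3),\qquad 1-\cos x\ge\frac{2x^2}{\pi^2}\quad(0\le x\le\pi).
\]
In case (iii), let $u,v\in[0,\pi]$ be the distances from $3\theta+\pi$ and $5\theta$ to $2\pi\Z$. Then
\begin{equation}\label{eq:angles}
1-\Re P(t)\ge a(1-\cos u)+b(1-\cos v).
\end{equation}
We have $5u+3v\ge\pi$, because $5(3\theta+\pi)-3(5\theta)=5\pi$.
Decrease $u,v$ until equality holds, which preserves \eqref{eq:angles}. Both are now at most $\pi/3$.
Cauchy--Schwarz gives $au^2+bv^2\ge\pi^2/(25/a+9/b)$, and (iii) follows.

In case (iv), use the distances from $\theta$ and $13\theta+\pi$ to $2\pi\Z$, and reduce in the same way to $13u+v=\pi$.
The right side of \eqref{eq:angles} is then at least $\pi^{-2}(\frac92au^2+2bv^2)\ge\left(\frac{338}{9a}+\frac1{2b}\right)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:change}]
By \eqref{eq:mass}, the left side is at most $\sum_{ka+b>N}|C_G[a,b]-C_{G'}[a,b]|$.
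Factor each difference of squared Hermite coefficients and apply Cauchy--Schwarz.
This bounds the sum by $\norm{\Pi(G-G')}_2\norm{\Pi(G+G')}_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arcsin}]
Let $P_+(t)=\sum_m|p_m|t^m$.
The coefficients of $P_+^k$ dominate those of $P^k$. They have sum at most $1$ and first moment at most $kd_1$.
Hence $\tau(P^k)\le\min\{1,kd_1/(N+1)\}$.
With $u_j=\binom{2j}j4^{-j}$, we have $\arcsin z=\sum_{j\ge0}\frac{u_j}{2j+1}z^{2j+1}$, so
\[
\tau(\arcsin P)\le\frac{d_1}{N+1}\sum_{j<J}u_j+\sum_{j\ge J}\frac{u_j}{2j+1}.
\]
The first sum equals $2Ju_J$. The second is at most $u_{J-1}$, since $u_{j-1}-u_j=u_j/(2j-1)$.
Conclude with $u_j\le(\pi j)^{-1/2}$.
\end{proof}

\section{The upper bound certificate}\label{sec:certificate}

From now on $N=681$.

\subsection{The certified input}

We use the scheme of \cite[Section~4.2 and Table~1]{HJM}.
It is given by positive weights $\lambda_0,\dots,\lambda_{31}$ with sum $1$, admissible polynomials $P_i$ for $i\ne14$, and an odd polynomial $r$ of degree $15$.
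Table~\ref{tab:data} lists the weights and the $P_i$ to the precision we need.
Put
\[
F(w,x)=\sign\Bigl(w+\sum_{j=1}^3r(x_j)\Bigr),\qquad
\Ftr(w,x)=F(w,x)\prod_{j=1}^3\mathbf 1_{\{|x_j|\le7.3\}},
\]
and let $\calG=\{0,\dots,13,15,16\}$.
The components have kernels $H_i=H_{F,P_i}$ for $i\in\calG$, and $H_i=\frac2\pi\arcsin P_i$ for $i\ge17$.
The remaining rounding kernel $H_{14}$ comes from an odd Boolean function of two Gaussians with correlations $-t^3$ and $t^5$.

The following statements are proved in \cite[Appendix~C]{HJM} using interval arithmetic.
We quote them with the constants rounded in the safe direction, and have not rerun the computations.

\begin{proposition}[{\cite{HJM}}]\label{prop:input}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{(Section C.1.)} There are numbers $\hat C[a,b]$ with
$\sum_{a+b\le681}|\hat C[a,b]-C_{\Ftr}[a,b]|\le6.08\cdot10^{-8}$ such that the coefficients $\hat c_m$ of
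\[
\sum_{i\in\calG}\lambda_i\sum_{a+b\le681}\hat C[a,b]P_i(t)^a(-t)^b+\sum_{i\notin\calG}\lambda_iH_i(t)
\]
satisfy $\hat c_1-\sum_{m=2}^{681}|\hat c_m|>0.5618792479$. Also $\norm{F-\Ftr}_2<9.3\cdot10^{-7}$.
\item \textup{(Sections C.2 and C.3.)} We have $\tau(H_{17}),\tau(H_{18})<10^{-12}$ and
\[
\lambda_1\tau(H_1)<2.365\cdot10^{-7},\qquad\lambda_{11}\tau(H_{11})<2.154\cdot10^{-7},\qquad\lambda_{14}\tau(H_{14})<1.255\cdot10^{-6}.
\]
\item \textup{(Section C.4.)} There is a bounded odd $C^6$ function $\tilde r$, with compactly supported derivative, for which $\tilde S(x)=\sum_{j=1}^3\tilde r(x_j)$ and $\tilde F=\sign(w+\tilde S(x))$ satisfy
\[
4(\lambda_0+\lambda_{15}+\lambda_{16})\sqrt{\Pr(F\ne\tilde F)}<8.77\cdot10^{-7}.
\]
Define $B_{\alpha,l}$ by the chain rule $\partial^\alpha g(\tilde S)=\sum_{l=1}^{|\alpha|}B_{\alpha,l}\,g^{(l)}(\tilde S)$.
Then the numbers $T_{j,l}=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\E B_{\alpha,l}(X)^2$ are bounded by
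\[
\begin{array}{c|rrrr}
j\backslash l&1&2&3&4\\\hline
1&0.099\\
2&0.221&0.335\\
3&0.36&3.38&4.88\\
4&1.11&24.3&124&110
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{table}[t]
\centering\small
$\begin{array}{r|r|l@{\qquad}r|r|l}
i&10^6\lambda_i&P_i&i&10^6\lambda_i&P_i\\\hline
0&2426&.946t-.054t^3&16&222903&.90294t-.09706t^3\\
1&7.015&-t^3&17&26478&.886t-.114t^3\\
2&3.750&.05t-.95t^3&18&6.657&.96t-.04t^3\\
3&9.921&.075t-.925t^3&19&1.000&.1t-.9t^{13}\\
4&69.88&.1t-.9t^3&20&0.391&.525t-.475t^{13}\\
5&124.8&.2t-.8t^3&21&1.238&.55t-.45t^{13}\\
6&46.72&.225t-.775t^3&22&1.118&.7t-.3t^{13}\\
7&425.0&.35t-.65t^3&23&0.461&.725t-.275t^{13}\\
8&180.5&.0502t-.7541t^3+.1958t^5&24&4.809&.8t-.2t^{13}\\
9&9.011&.0174t-.9230t^3+.0596t^5&25&54.43&.925t-.075t^{13}\\
10&103.7&.0339t-.6555t^3+.3106t^5&26&8.539&.95t-.05t^{13}\\
11&6.379&-.0036t-.9882t^3-.0082t^5&27&0.337&.1t+.9t^{15}\\
12&50.11&.0010t-.5234t^3+.4756t^5&28&0.302&.375t+.625t^{15}\\
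13&13.98&.0009t-.4493t^3+.5498t^5&29&1.276&.4t+.6t^{15}\\
14&35.69&\text{none}&30&5.989&.675t+.325t^{15}\\
15&747018&.90292t-.09708t^3&31&3.893&.7t+.3t^{15}
\end{array}$
\caption{The data of \cite[Table~1]{HJM}. Weights are rounded up, and coefficients are rounded to nearest.}
\label{tab:data}
\end{table}

\subsection{Certifying the truncated scheme}

We round with $\Ftr$ in place of $F$. Lemma~\ref{lem:rounding} allows this, although $\Ftr$ takes the value $0$.
The resulting rounding kernel is
\[
H(t)=\sum_mc_mt^m=\sum_{i\in\calG}\lambda_iH_{\Ftr,P_i}(t)+\sum_{i\notin\calG}\lambda_iH_i(t).
\]

\begin{theorem}\label{thm:upper}
$c_1-\sum_{m\ge2}|c_m|>0.56187359$.
\end{theorem}

Since $1.77976\cdot0.56187359>1$, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:rounding}.

\begin{proof}
Proposition~\ref{prop:input}(a) and \eqref{eq:mass} give
\begin{equation}\label{eq:head}
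c_1-\sum_{m=2}^{681}|c_m|>0.5618792479-6.08\cdot10^{-8}=0.5618791871 .
\end{equation}
It remains to bound $\tau(H)$.
Put $\tilde H_i=H_{\tilde F,P_i}$ for $i\in\calG\setminus\{1,11\}$, and $\tilde H_i=H_i$ for all other $i$.
Partition the indices into
\[
\calI=(\calG\setminus\{1,11\})\cup\{24,25,26\},\qquad
\calL=\{19,\dots,23\}\cup\{27,\dots,31\},\qquad\{1,11,14,17,18\}.
\]

\smallskip\noindent\textbf{1. Changing the rounding function.}
Since $\lambda_0+\lambda_{15}+\lambda_{16}>0.9723$, Proposition~\ref{prop:input}(c) gives $\norm{F-\tilde F}_2<4.51\cdot10^{-7}$.
Considering the inside and the outside of the cube $[-7.3,7.3]^3$ separately, we see that
$|\Ftr-\tilde F|^2\le|\Ftr-F|^2+|F-\tilde F|^2$ pointwise.
Hence $F$ and $\tilde F$ are both within $1.034\cdot10^{-6}$ of $\Ftr$ in $L_2$.

Let $\Pi$ be the projection of Lemma~\ref{lem:change} with $k=3$.
Because $P_1=-t^3$ and only odd $a+b$ occur, we have $H_1(t)=-\sum_{a,b}C_F[a,b]t^{3a+b}$.
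All terms have the same sign. Using $\lambda_1>7.014\cdot10^{-6}$ and Proposition~\ref{prop:input}(b), we get
\[
\norm{\Pi F}_2^2=\tau(H_1)<0.03372 .
\]
Thus $\norm{\Pi G}_2<0.18365$ for each $G\in\{F,\Ftr,\tilde F\}$.
For $i\in\calG$ with $P_i$ cubic, Lemma~\ref{lem:change} gives
\[
\tau(H_{\Ftr,P_i}-\tilde H_i)\le1.034\cdot10^{-6}\cdot0.3673<3.8\cdot10^{-7}.
\]
For $8\le i\le13$, the same lemma with $k=5$ gives the bound $2.1\cdot10^{-6}$.
The total weight of $\calG$ is below $0.974$, and that of $\{8,\dots,13\}$ is below $3.7\cdot10^{-4}$. Therefore
\begin{equation}\label{eq:t1}
\tau\Bigl(H-\sum_i\lambda_i\tilde H_i\Bigr)<0.372\cdot10^{-6}.
\end{equation}

\smallskip\noindent\textbf{2. The indices in $\calI$.}
Apply Theorem~\ref{thm:strip} with $S=\tilde S$ for $i\in\calG\setminus\{1,11\}$, and with $S=0$ for $i=24,25,26$.
Appendix~\ref{app:numbers} evaluates the bounds and gives
\begin{equation}\label{eq:t2}
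\sum_{i\in\calI}\lambda_i\tau(\tilde H_i)<1.91\cdot10^{-6}.
\end{equation}

\smallskip\noindent\textbf{3. The indices in $\calL$.}
Lemma~\ref{lem:arcsin} with $J=54$ gives $\tau(H_i)\le0.00775\,d_1(P_i)+0.0494$.
From Table~\ref{tab:data},
\[
\sum_{i\in\calL}\lambda_i<1.61\cdot10^{-5},\qquad\sum_{i\in\calL}\lambda_id_1(P_i)<1.03\cdot10^{-4}.
\]
Hence
\begin{equation}\label{eq:t3}
\sum_{i\in\calL}\lambda_i\tau(\tilde H_i)<1.60\cdot10^{-6}.
\end{equation}

\smallskip\noindent\textbf{4. Conclusion.}
By Proposition~\ref{prop:input}(b), the indices $1,11,14,17,18$ contribute less than $1.71\cdot10^{-6}$.
Adding \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} gives $\tau(H)<5.592\cdot10^{-6}$.
With \eqref{eq:head},
\[
c_1-\sum_{m\ge2}|c_m|>0.5618791871-0.000005592>0.56187359 .\qedhere
\]
\end{proof}

\appendix

\section{Numerical evaluation of the real-part estimate}\label{app:numbers}

We prove \eqref{eq:t2}.

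\paragraph{The moment polynomials.}
Write $(b)_j=b(b-1)\cdots(b-j+1)$.
Gaussian integration by parts and Parseval's identity give
\[
\sum_b(b)_j\norm{\Pi_be^{\ii\xi\tilde S}}_2^2
=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\norm{\partial^\alpha e^{\ii\xi\tilde S}}_2^2
=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\E\Bigl|\sum_l(\ii\xi)^lB_{\alpha,l}\Bigr|^2 .
\]
The terms with even $l$ are real and those with odd $l$ are imaginary.
By Minkowski's inequality, the last expression is at most
\[
\Bigl(\sum_{l\text{ odd}}\sqrt{T_{j,l}}\,\xi^l\Bigr)^2+\Bigl(\sum_{l\text{ even}}\sqrt{T_{j,l}}\,\xi^l\Bigr)^2 .
\]
With $y=\xi^2$, Proposition~\ref{prop:input}(c) bounds this for $j=1,2,3,4$ by
\[
0.099y,\qquad0.221y+0.335y^2,\qquad0.36y+6.031y^2+4.88y^3,\qquad1.11y+47.8y^2+227.5y^3+110y^4 .
\]
Now use $b^2=(b)_2+b$, $b^3=(b)_3+3(b)_2+b$ and $b^4=(b)_4+6(b)_3+7(b)_2+b$.
Condition \eqref{eq:moments} holds with
\begin{align*}
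M_1&=0.1y,&M_2&=0.32y+0.34y^2,\\
M_3&=1.13y+7.04y^2+4.88y^3,&M_4&=5y+87y^2+257y^3+110y^4 .
\end{align*}
For $S=\tilde S$ we therefore have
\begin{align*}
\beta_1&=5+d_4,\\
\beta_2&=87+4.52d_1+1.92d_2+0.4d_3+4d_1d_3+3d_2^2,\\
\beta_3&=257+28.16d_1+1.92d_1^2+2.04d_2+1.2d_1d_2+6d_1^2d_2,\\
\beta_4&=110+19.52d_1+2.04d_1^2+0.4d_1^3+d_1^4 .
\end{align*}
For $S=0$ we take $M_1=\dots=M_4=0$, so the $\beta_k$ are the coefficients of $N_4$.

\paragraph{The real parts.}
Lemma~\ref{lem:real} gives the following bounds.
\begin{itemize}
\item By (i), $\rho\le0.806$ for $i=15,16$, and $\kappa\le2$ on half of the circle. Also $\rho=0.892$ for $i=0$.
\item By (ii), $\rho^2\le0.9509$ for $i=2,3$, $\rho^2\le0.9034$ for $i=4$, and $\rho^2\le0.8138$ for $i=5,6,7$.
\item In (iii), $25/a+9/b$ is at most $80$ for $i=8,10,12,13$, and at most $180$ for $i=9$. This gives $\rho\le0.944$ and $\rho\le0.975$, respectively.
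\item In (iv), $338/(9a)+1/(2b)\le50$ for $i=24,25,26$, so $\rho\le0.98$.
\end{itemize}

\paragraph{The sum.}
Every entry below is an upper bound, valid for all indices in its row.
The column $\bar B$ bounds the root mean square in \eqref{eq:strip}.
In the first row we use $B(2)<18800$ on half of the circle and $B(2.86)<61700$ on the other half.
In the other rows we evaluate $B$ at the listed $\kappa$.
\[
\small\setlength{\arraycolsep}{3.5pt}
\begin{array}{l|l|r|l|l|l|r}
i&\sum\lambda_i&\kappa&(d_1,\dots,d_4)&(\beta_1,\dots,\beta_4)&\bar B&\bar B\sum\lambda_i\\\hline
15,16&0.97&2.86&(1.2,1.8,3.6,8.8)&(14,125,316,140)&4.57\cdot10^4&44329\\
0&2.43\cdot10^{-3}&4.9&(1.2,1.8,3.6,8.8)&(14,125,316,140)&3.82\cdot10^5&929\\
5,6,7&5.97\cdot10^{-4}&5.4&(3.1,10,33,113)&(118,843,997,295)&1.17\cdot10^6&699\\
2,3,9&2.27\cdot10^{-5}&20.4&(3.1,10,33,113)&(118,843,997,295)&1.12\cdot10^8&2543\\
4,8,10,12,13&4.19\cdot10^{-4}&10.4&(4.1,18,81,381)&(386,2473,2346,535)&2.02\cdot10^7&8464\\
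25,26&6.3\cdot10^{-5}&25.3&(2,14,170,2200)&(2200,1948,336,16)&1.47\cdot10^7&927\\
24&4.81\cdot10^{-6}&25.3&(3.5,35,450,5800)&(5800,9975,2573,151)&1.35\cdot10^8&650
\end{array}
\]
The last column sums to $58541$. Since $\sqrt{14\cdot681^7}>3.08\cdot10^{10}$, Theorem~\ref{thm:strip} gives
\[
\sum_{i\in\calI}\lambda_i\tau(\tilde H_i)\le\frac{58541}{3.08\cdot10^{10}}<1.91\cdot10^{-6},
\]
which is \eqref{eq:t2}.

\end{document}
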